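\documentclass[a4paper]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tXi}{\widetilde\Xi}

\begin{document}

\title{Clustering and the spin-glass temperature in spatial networks:
an exact result at large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Simulations of Ising antiferromagnets on spatial networks suggest that closing
triads lowers the spin-glass temperature $T_{SG}$, against the Bethe theory.
We prove this and calculate the effect for diluted three-dimensional networks of
large mean degree $k$. If triads are closed with probability $p\le0.959$, then
$T_{SG}\sim\tau\sqrt k$, where $(1-p)/\tau^2+p/(\tau+\sqrt p)^2=1$.
The number $\tau$ decreases strictly with the clustering coefficient
$C\sim p^{3/2}/\sqrt k$, while the Bethe theory gives $\tau=1$. Without dilution
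the first transition is to modulated magnetic order, at a temperature
proportional to $k$, and closure lowers it too.
\end{abstract}

\section{Introduction}

Many problems on networks ask for two-valued variables that disagree along as
many links as possible. MAX-CUT is the best known of them, and the Ising
antiferromagnet is its version with noise \cite{dgm}. Any triangle leaves one of
these demands unsatisfied. The clustering coefficient $C$ therefore measures the
most local kind of frustration, and one would like to know how it moves the
temperature at which the spins freeze.

The usual reference is the Bethe theory, which neglects short loops. With the
exchange constant and $k_B$ set to one, it predicts \cite{dgm}
\begin{equation}\label{bethe}
B\tanh^2(1/T_{SG})=1,\qquad B=z_2/z_1,
\end{equation}
where $z_1$ and $z_2$ are the mean numbers of first and second neighbours.

Ma\'nka-Kraso\'n and Ku{\l}akowski \cite{mk} tested (\ref{bethe}) on
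three-dimensional networks of mean degree 4 and 9. They raised $C$ by linking
neighbours of a common node, after Holme and Kim \cite{hk}. The maxima of the
susceptibility and the specific heat moved to lower temperatures, as they had in
networks without geometry \cite{amk1,amk2}. This evidence is numerical, and we
know of no proof or formula for the effect. The structure produced by such
closure has since been solved \cite{ccbt}. Belief propagation has been extended
to networks of motifs joined in a tree-like way \cite{yoon}. Rigorous results
locate the transition on random regular graphs \cite{clms}, relate sparse graphs
of large degree to the Sherrington--Kirkpatrick (SK) model \cite{dms}, and treat
finite-range spin glasses with independent couplings \cite{ft}. None of these
three settings has the correlations between couplings that closure creates.

Here we show that the transition temperature of diluted spatial networks of large
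mean degree $k$ is $\tau_0(p)\sqrt k$ to leading order, where
\begin{equation}\label{main}
\frac{1-p}{\tau_0^2}+\frac{p}{(\tau_0+\sqrt p)^2}=1,\qquad p\sim(C^2k)^{1/3}.
\end{equation}
This holds for closure probabilities $p\le0.959$; for larger $p$ we give bounds.
The reason is that closure generates an SK interaction together with a Hopfield
interaction of reversed sign.

Fully connected models of this type were studied with replicas in
\cite{mpr,nok,dr,cdl}, and (\ref{main}) agrees with the instability criterion of
\cite{mpr,cdl} applied to our effective couplings. For orthogonally invariant
couplings the free energy is known rigorously at high temperature \cite{bs} and,
by a recent preprint, at all temperatures \cite{oa}. Our couplings are sparse and
of finite range, so those theorems do not apply. The locality theorem of
\cite{mr} needs a spectrum of width less than one, which fails near the
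transition. What is new here is the reduction of the network to the effective
model, and matching bounds on both sides of the transition.

Section 2 defines the networks and contains the estimates. Section 3 derives the
transition temperature, the order parameter and the undiluted case. Section 4
interprets the results and states their limits.

\section{Calculations}

Place $N$ nodes independently and uniformly in the unit cube, and define a range
$r$ by $n=\frac43\pi r^3N$. Each pair at distance at most $r$ is linked with
probability $d/n$. This is the \emph{base} network, and a path of length two in
it is a \emph{wedge}. Each wedge is closed independently with probability
$p\in(0,1]$ by a link between its ends, and parallel links are merged. The
networks of \cite{mk} have $n=d$. Except in Theorem~\ref{dense} we dilute the
base, taking any $n=n(d)\ge d^6$. No link is longer than $2r$, so there is no
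small-world property.

For spins $\sigma_i=\pm1$ let
\[
H=\sum_{\rm links}\sigma_i\sigma_j,\qquad Z=\sum_\sigma e^{-\beta H},\qquad
\phi=\frac1N\E\ln Z,\qquad \beta=\frac1T .
\]
We take $N\to\infty$ first and $d\to\infty$ afterwards. The symbols $o(\cdot)$,
$\sim$, $\limsup$ and $\liminf$ refer to this order. Positive constants
$c,c',\dots$ do not depend on $N,n,d$.

A connected graph with $v$ nodes and a cycle occurs $O(d^v/n)$ times per node in
the base. Hence the leading counts are those of a tree. The mean degree is
$\sim k:=pd^2$, there are $\sim k^2/2$ paths of length two per node, and
$z_2\sim k^2$. Almost all triangles consist of three base neighbours of one node,
which gives $\sim(pd)^3/6$ triangles per node. So, in agreement with \cite{ccbt},
\begin{equation}\label{clust}
C\sim p/d=p^{3/2}/\sqrt k,\qquad B\sim k .
\end{equation}
As in \cite{mk}, $C$ is raised at fixed $k$ by raising $p$ and lowering $d$.
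We put $T=\tau\sqrt k$, fix $p$ and $\tau$, and write
\[
\alpha=\beta pd=\frac{\sqrt p}{\tau},\qquad
\gamma=\beta^2d^2p(1-p)=\frac{1-p}{\tau^2},\qquad \rho=\frac{\alpha}{1+\alpha},
\]
\[
\phi_1=\ln2-\tfrac12\ln(1+\alpha)+\tfrac\gamma4,\qquad
\phi_0=\phi_1+\tfrac\alpha2 .
\]
Equation (\ref{main}) then reads $\gamma+\rho^2=1$. Lemmas \ref{box}--\ref{univ}
replace the network by a Gaussian model, and Lemmas \ref{first}--\ref{sphere}
bound the free energy of that model.

Let $m=\lceil nd^{-7/2}\rceil$ and $L=\lceil d^3\rceil$. A \emph{cell} is a cube
of volume $m/N$; its side is $\eta r$ with $\eta\asymp d^{-7/6}$. The \emph{box
network} lives on a periodic array of $L^3$ cells with exactly $m$ nodes in each.
Put $w_{ij}=1/n'$ if the centres of the cells of $i$ and $j$ are within distance
$r$, and $w_{ij}=0$ otherwise. Here $n'=n(1+O(\eta))$ makes the row sums equal to
one. The base links $A_{ij}$, $i<j$, are independent with means $dw_{ij}$. Wedges
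are closed as before, but parallel links are kept.

\begin{lemma}\label{box}
The values of $\phi$ for the two networks differ by $o(1)$.
\end{lemma}

\begin{proof}
Tile the cube, up to a vanishing fraction, with independent box networks. In each
cell match as many nodes of the two networks as possible, and use common random
numbers for links and closures among matched nodes. A base link can occur in just
one network for three reasons:
\begin{itemize}
\item one end is unmatched, which concerns a fraction
$O(m^{-1/2})=O(d^{-5/4})$ of the nodes;
\item its length is within $O(\eta r)$ of $r$, or $d/n\ne d/n'$ matters, which
concerns a fraction $O(\eta)$ of the links;
\item it crosses a face of a box, which concerns a fraction
$O(1/(L\eta))=O(d^{-11/6})$.
\end{itemize}
The number of nodes within distance $3r$ of a cell has $j$-th moment $O(n^j)$,
so each such link lies in $O(d)$ wedges on average. Parallel links require a base
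cycle of length 3 or 4, so their expected number is $O(Nd^4/n)$. Altogether
$O(Nd^{5/6})$ links differ in expectation. Each changes $\ln Z$ by at most
$\beta=O(1/d)$, and each unmatched node by a further $\ln2$. \qed
\end{proof}

For the rest of this section and in the proof of Theorem~\ref{thm}, we work in
one box and write $N,n$ for $mL^3,n'$. The matrix $w$ is symmetric, stochastic
and constant on pairs of cells. Also $\tr w^2=N/n$ and
$d^6/2\le n\le N\le n^2$ for large $d$.

Let $X$ and $Y$ be independent symmetric matrices, independent of $A$, with
independent centred Gaussian entries on and above the diagonal, and
\[
\E X_{ij}^2=(1+\delta_{ij})w_{ij},\qquad
\E Y_{ij}^2=(1+\delta_{ij})(w^2)_{ij},
\]
where $w^2$ is the matrix square. Put
$V(\sigma)=\frac12\sqrt\gamma\,\sigma^TY\sigma$. With $x_i=\sigma_i\sigma_i'$,
\begin{equation}\label{cov}
\E V(\sigma)V(\sigma')=\tfrac\gamma2\|wx\|^2,\qquad
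\E e^{V(\sigma)}=e^{\gamma N/4}.
\end{equation}

\begin{lemma}\label{eff}
Let $h=A\sigma/\sqrt d$ and
$\Phi(\alpha)=\E\ln\sum_\sigma\exp(-\frac\alpha2\|h\|^2+V(\sigma))$. Then
$\E\ln Z=\frac\alpha2N+\Phi(\alpha)+o(N)$. Moreover $|\Phi'|=O(N)$, locally
uniformly in $\alpha>0$.
\end{lemma}

\begin{proof}
The function $\Phi$ is convex and non-increasing. Jensen's inequality gives
$\Phi(0)\le N(\ln2+\gamma/4)$ and $\Phi(\alpha)\ge N(\ln2-\alpha/2)$. This bounds
$\Phi'$.

Let $d_v$ be the base degrees and $\xi_{ivj}$ the indicators of closure. Summing
over the wedges centred at each node gives the identity
\begin{equation}\label{dec}
-\beta H=\frac{\alpha}{2d}\sum_vd_v-\frac\alpha2\|h\|^2
-\frac{\beta\sqrt d}{2}\,\sigma\cdot h+V_0(\sigma),
\end{equation}
where $V_0=-\beta\sum_{{\rm wedges}\ ivj}(\xi_{ivj}-p)\sigma_i\sigma_j$.
The first term has mean $\alpha N/2+o(N)$.

Condition on $A$, and replace the variables $\xi_{ivj}-p$ one at a time by
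Gaussians of the same variance. This is Lindeberg's method \cite{cha}. Third
derivatives of $\ln Z$ are $O(\beta^3)$, so the expected total error is
$O(\beta^3Nd^2)=o(N)$. The new Gaussian field has covariance
$\frac{\gamma}{2d^2}(\|Ax\|^2-\sum_vd_v)$.

Bernstein's inequality and a union bound over $x,y\in\{\pm1\}^N$ give
\[
\E\max_x\|(A-\E A)x\|_1=\E\max_{x,y}y^T(A-\E A)x=O(N\sqrt d).
\]
Now $|(Ax)_v|\le d_v$ and $|(wx)_v|\le1$, while
$\E[(1+d_v/d)^2;\,d_v>2d]=o(1)$. Hence the largest difference between this
covariance and (\ref{cov}) has mean $o(N)$. By Gaussian interpolation, exchanging
two centred Gaussian fields changes $\E\ln Z$ by at most that largest difference.
So $V_0$ may be replaced by $V$.

The third term in (\ref{dec}) is $O(d^{-1/2})(N+\|h\|^2)$. By the bound on
$\Phi'$ it contributes $o(N)$. \qed
\end{proof}

Write $h=\mu(\sigma)+S\sigma$, with $\mu(\sigma)=(\E A)\sigma/\sqrt d$ and
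$S=(A-\E A)/\sqrt d$. We want to replace $S$ by $X$. Lindeberg's method does not
apply directly, because the derivatives now contain the unbounded fields $h_i$.
So let $K=d^{1/8}$ and
\[
u(t)=2K^2\bigl(\sqrt{1+t^2/K^2}-1\bigr),\qquad U(y)=\sum_iu(y_i).
\]
Then $|u'|\le2\min(|t|,K)$, $0<u''\le2$, $|u'''|\le6/K$ and
$0\le t^2-u(t)\le t^4/(4K^2)$. Convexity and $u(st)\le s^2u(t)$ for $s\ge1$ give
\begin{equation}\label{mink}
U(y)\le\frac{U(y+y')}{1-\delta}+\frac{U(y')}{\delta},\qquad 0<\delta<1 .
\end{equation}
For $W=S$ or $X$ and a non-empty deterministic set $\Sigma$ of configurations,
put
\[
\tXi(W,\mu,\Sigma)=\sum_{\sigma\in\Sigma}
\exp\Bigl(-\frac\alpha2U(\mu(\sigma)+W\sigma)+V(\sigma)\Bigr).
\]
Let $\Xi\le\tXi$ be the same sum with $\|\cdot\|^2$ in place of $U$. We omit
$\Sigma$ when it contains all configurations.

\begin{lemma}\label{univ}
The following hold, in (a) and (c) also with $\mu$ replaced by $0$.
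\begin{itemize}
\item[(a)] $\E\ln\tXi(S,\mu,\Sigma)=\E\ln\tXi(X,\mu,\Sigma)+o(N)$.
\item[(b)] $\E\ln\tXi(W,0,\Sigma)=\E\ln\Xi(W,0,\Sigma)+o(N)$ for $W=S$ and $W=X$.
\item[(c)] $\ln\tXi(X,\mu,\Sigma)$ differs from its mean by more than $t$ with
probability at most $2\exp(-ct^2/(K^2N))$.
\end{itemize}
\end{lemma}

\begin{proof}
The $j$-th derivative of $\ln\tXi$ in one entry $W_{il}=W_{li}$ is $O(K^j)$ for
$j\le3$. The variances of the entries of $S$ and $X$ differ in total by
$O(Nd/n)$, and their third absolute moments sum to $O(N/\sqrt d)$. Replacing the
entries one at a time costs $O(NK^2d/n+NK^3/\sqrt d)=o(N)$, which is (a). As a
function of the underlying standard Gaussians, $\ln\tXi$ has Lipschitz constant
$O(K\sqrt N)$, which gives (c).

For (b), let $y=W\sigma$ and let $\langle\cdot\rangle$ be the Gibbs average of
$\tXi(W,0,\Sigma)$. By Jensen's inequality,
\[
0\le\ln\tXi-\ln\Xi\le\frac{\alpha}{8K^2}\sum_i\langle y_i^4\rangle .
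\]
It suffices to show $\E\langle y_i^4\rangle=O(1)$. For both choices of $W$,
\begin{equation}\label{mgf}
\E e^{tW_{jl}}\le e^{t^2w_{jl}}\qquad(|t|\le\sqrt d).
\end{equation}

Fix $i$. The factor $e^{-\alpha u(y_i)/2}$ decreases with $|y_i|$, so deleting it
from the Gibbs weight can only increase $\langle y_i^4\rangle$. This is where the
antiferromagnetic sign is used. For $j\ne i$ write $y_j=y_j'+W_{ij}\sigma_i$. Let
$\langle\cdot\rangle_0$ have weight $\exp(V-\frac\alpha2\sum_{j\ne i}u(y_j'))$,
which is independent of row $i$. Since $0<u''\le2$, the sum
$\sum_{j\ne i}[u(y_j)-u(y_j')]$ lies between $\ell$ and $\ell+D$, where
\[
\ell(\sigma)=\sigma_i\sum_{j\ne i}W_{ij}u'(y_j'),\qquad D=\sum_{j\ne i}W_{ij}^2 .
\]
Therefore
\[
\langle y_i^4\rangle\le e^{\alpha D/2}\,
\langle y_i^4e^{-\alpha\ell/2}\rangle_0\,\langle e^{\alpha\ell/2}\rangle_0 .
\]
Average over row $i$ with the two configurations fixed, using H\"older's
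inequality with four equal exponents. We have $\E e^{2\alpha D}=O(1)$ and
$\E y_i^{16}=O(1)$. The bound (\ref{mgf}) applies to $e^{\pm2\alpha\ell}$ because
$4\alpha K\le\sqrt d$. This gives
\[
\E\langle y_i^4\rangle=O(\E e^{2\alpha^2b}),\qquad
b=\max_\sigma\sum_{j\ne i}w_{ij}u'(y_j')^2 .
\]

Fix $\sigma$, and split $y_j'=\sum_{l\ne i}W_{jl}\sigma_l$ into the terms $l>j$
and $l\le j$. Parts of the same kind are independent for different $j$. By
(\ref{mgf}), each part $y^\pm$ satisfies
$\E\exp(c\min((y^\pm)^2,K^2))\le2$ for a small $c$. The Cauchy--Schwarz
inequality then gives $\E\exp(c'n\sum_jw_{ij}u'(y_j')^2)\le2^n$ with $c'=c/16$.
This sum involves only $O(n)$ spins, so a union bound gives
$\E e^{c'nb}\le e^{O(n)}$. By Jensen's inequality, $\E e^{2\alpha^2b}=O(1)$. \qed
\end{proof}

The next two lemmas use the covariance
\begin{equation}\label{covX}
\E(X\sigma)_i(X\sigma')_j=\delta_{ij}(wx)_i+\sigma_i'w_{ij}\sigma_j .
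\end{equation}
The matrix formed by the last term has operator norm at most one. Its trace norm
is at most $(N\tr w^2)^{1/2}=N/\sqrt n$.

\begin{lemma}\label{first}
There is $c>0$ such that, uniformly in $\sigma$ and in $\mu\in\mathbb R^N$,
\[
\E e^{-\frac\alpha2U(\mu+X\sigma)}\le(1+\alpha)^{-N/2}e^{-cU(\mu)+o(N)} .
\]
\end{lemma}

\begin{proof}
Write the covariance of $X\sigma$ as $1+P_+-P_-$, where $P_\pm$ are the positive
and negative parts of the last term in (\ref{covX}). Let $\zeta_\pm$ be
independent Gaussian vectors with covariances $P_\pm$, and let $g$ be a standard
one. Then $X\sigma+\zeta_-$ has the law of $g+\zeta_+$. Since $u''\le2$, adding
$\zeta_-$ raises $U$ by at most $\tr P_-=o(N)$ on average. By Jensen's inequality
the left side is thus at most
\[
e^{o(N)}\,\E\prod_i\psi(\mu_i+\zeta_{+,i}),\qquad
\psi(t)=\E e^{-\alpha u(t+g_1)/2}.
\]
By (\ref{mink}), $u(t)\le2u(t+g_1)+2g_1^2$. So $\psi(t)\le\sqrt2\,e^{-c'u(t)}$
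with $c'=\min(\alpha/4,1/8)$. On bounded sets, $\psi(t)$ tends uniformly to
$(1+\alpha)^{-1/2}e^{-\rho t^2/2}$. Together these give
$\psi(t)\le(1+\alpha)^{-1/2}e^{-2cu(t)+o(1)}$ for all $t$, with some $c\le1/8$.
Finally, $2U(\mu+\zeta_+)\ge U(\mu)-2\|\zeta_+\|^2$ and
$\E e^{2c\|\zeta_+\|^2}\le e^{4c\tr P_+}=e^{o(N)}$. \qed
\end{proof}

The lower bound combines a second moment with concentration, as for the SK model
\cite{tal}.

\begin{lemma}\label{second}
If $\gamma+\rho^2\le1$, $\rho^4\le1/3$ and $|\Sigma|\ge2^{N-1}$, then
$\E\ln\tXi(X,0,\Sigma)\ge N\phi_1-o(N)$.
\end{lemma}

\begin{proof}
A centred Gaussian vector with covariance $\Gamma$ has
$\E e^{-\alpha\|y\|^2/2}=\det(1+\alpha\Gamma)^{-1/2}$. On positive semidefinite
matrices, $\ln\det(1+\alpha\Gamma)$ is $\alpha$-Lipschitz in trace norm. So the
last term of (\ref{covX}) can be dropped at a cost $e^{O(N/\sqrt n)}$. For
$\Xi=\Xi(X,0,\Sigma)$ this gives, with (\ref{cov}),
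\[
\E\Xi=e^{N\phi_1+O(N/\sqrt n)},\qquad
\frac{\E\Xi^2}{(\E\Xi)^2}\le e^{O(N/\sqrt n)}\,\E_x\prod_ie^{F(q_i)} .
\]
Here $x$ is uniform on $\{\pm1\}^N$, $q=wx$, and
$F(t)=\frac\gamma2t^2-\frac12\ln(1-\rho^2t^2)$.

Each $q_i$ is an average of $n$ signs. It takes at most $n+1$ values $t$, each
with probability at most $e^{-nI(t)}$, where
\[
I(t)=\frac{1+t}2\ln(1+t)+\frac{1-t}2\ln(1-t)=\sum_{j\ge1}\frac{t^{2j}}{2j(2j-1)} .
\]
We have $\gamma+\rho^2\le1$, and $\rho^{2j}\le3^{-j/2}\le1/(2j-1)$ for $j\ge2$.
Comparing coefficients gives $F\le I$.

Finner's inequality \cite{fin} states that
$\E\prod_if_i\le\prod_i(\E f_i^n)^{1/n}$ for non-negative functions of
independent variables, if each variable enters at most $n$ of the functions. Thus
$\E_x\prod_ie^{F(q_i)}\le(n+1)^{N/n}$. By the Paley--Zygmund inequality,
$\tXi\ge\Xi\ge\frac12\E\Xi$ with probability at least $e^{-O(N/\sqrt n)}$.
Lemma~\ref{univ}(c) now gives $\E\ln\tXi\ge N\phi_1-O(KNn^{-1/4})$. \qed
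\end{proof}

The last estimate adapts the spherical bound of Comets \cite{com} to a product of
spheres. Let
\[
\Lambda(z)=\frac1z+\gamma z-\frac{\alpha}{1+\alpha z},\qquad
z^2\Lambda'(z)=\gamma z^2+\Bigl(\frac{\alpha z}{1+\alpha z}\Bigr)^2-1 .
\]
If $\gamma+\rho^2>1$, then $\Lambda'$ has a single positive zero $z_*<1$, and
\[
\Delta=\frac12\int_{z_*}^1(1-z)\Lambda'(z)\,dz
\]
is positive and continuous in $\alpha$.

\begin{lemma}\label{sphere}
If $\gamma+\rho^2>1$, then $\E\ln\Xi(X,0)\le N(\phi_1-\Delta)+o(N)$.
\end{lemma}

\begin{proof}
We have $\Xi(X,0)=\sum_\sigma e^{\sigma^TJ\sigma/2}$ with
$J=\sqrt\gamma\,Y-\alpha X^2$. The law of $J$ is invariant under independent
rotations of the coordinates in each cell. By Jensen's inequality,
\[
\E\ln\Xi(X,0)\le N\ln2+\E\ln\E_\omega e^{\omega^TJ\omega/2},
\]
where $\omega$ is uniform on the product of the spheres of radius $\sqrt m$, one
for each cell.

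Obtain $\omega$ by rescaling a standard Gaussian vector $g$ in each cell. With
probability at least $2^{-N/m}$, independently of $\omega$, all the cell norms of
$g$ are within 2 of $\sqrt m$. Then $\|g-\omega\|\le2\sqrt{N/m}$. For
$s>\lambda_{\max}(J)$, restrict the integral
$\E_ge^{g^T(J+1-s)g/2}=\det(s-J)^{-1/2}$ to this event. We get
\begin{equation}\label{gauss}
\ln\E_\omega e^{\omega^TJ\omega/2}\le\frac{(s-1)N}{2}-\frac12\ln\det(s-J)
+O\Bigl(\frac{(1+|s|+\|J\|)N}{\sqrt m}\Bigr).
\end{equation}

We use the following case of strong asymptotic freeness
\cite[Theorems 1.3 and 2.10]{bbh}. Take independent symmetric $N\times N$
matrices with independent centred Gaussian entries. Suppose that their expected
squares are the identity, and that their largest entry variance is
$o((\ln N)^{-3})$. Then the normalized trace and the norm of any polynomial in
them converge, in probability and in mean, to those of the same polynomial in
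free semicircular elements.

This applies to $X$ and $Y$ divided by $\sqrt{1+1/n}$, since their variances are
at most $2/n$ and $N\le n^2$. So the spectral distribution of $J$ tends to a law
$\nu$, its top eigenvalue tends to the top of the support of $\nu$, and
$\E\|J\|^2=O(1)$. The square of a semicircular element has $R$-transform
$1/(1-z)$, and $R$-transforms of free elements add \cite{ns}. Hence
$G(s)=\int(s-t)^{-1}d\nu(t)$ satisfies $\Lambda(G(s))=s$ for large $s$.

On $(0,z_*)$ we have $\Lambda'<0$. The inverse of $\Lambda$ is therefore a real
analytic continuation of $G$ to $(\Lambda(z_*),\infty)$. By Stieltjes inversion
$\nu$ has no mass there, and $G(\Lambda(z))=z$ for $0<z<z_*$. Integrating
$z\Lambda'(z)$, with the constant fixed by $z\to0$, gives
\[
\int\ln(\Lambda(z)-t)\,d\nu(t)
=-\ln z+\frac{\gamma z^2}{2}+\ln(1+\alpha z)-\frac{\alpha z}{1+\alpha z}.
\]
Denote the right side by $\Theta(z)$, for all $z>0$. Take $s=\Lambda(z)$ with
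$z<z_*$ in (\ref{gauss}). On the event of vanishing probability where
$\lambda_{\max}(J)$ is not separated from $s$, use the bound $N\|J\|/2$ instead.
This gives
\[
\frac1N\E\ln\Xi(X,0)\le\varphi(z)+o(1),\qquad
\varphi(z)=\ln2+\tfrac12[\Lambda(z)-1-\Theta(z)].
\]
Now $\varphi(1)=\phi_1$ and $\varphi'(z)=\frac12(1-z)\Lambda'(z)$. So
$\varphi(z_*)=\phi_1-\Delta$, and we let $z\uparrow z_*$. \qed
\end{proof}

\section{Results}

Let $\tau_0(p)$ be the positive root of (\ref{main}), with $\tau_0(1)=0$. The
left side of (\ref{main}) decreases with $\tau$. Its derivative in $p$ is
$-\tau^{-2}+\tau(\tau+\sqrt p)^{-3}<0$. So $\tau_0$ is unique and strictly
decreasing.

\begin{theorem}\label{thm}
Let $n\ge d^6$, $0<p\le1$ and $T=\tau\sqrt k$.
\begin{itemize}
\item[(i)] For every $\tau>0$, $\limsup\phi\le\phi_0$.
\item[(ii)] If $\tau\ge\max\{\tau_0(p),(3^{1/4}-1)\sqrt p\}$, then
$\phi=\phi_0+o(1)$.
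\item[(iii)] If $\tau<\max\{\tau_0(p),\sqrt p/9\}$, then $\limsup\phi<\phi_0$.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemmas \ref{box} and \ref{eff} we must compare
$\Phi(\alpha)=\E\ln\Xi(S,\mu)$ with $N\phi_1$. Lemma~\ref{univ}(a) gives
\begin{equation}\label{up}
\Phi(\alpha)\le\E\ln\tXi(X,\mu)+o(N).
\end{equation}
Jensen's inequality, (\ref{cov}) and Lemma~\ref{first} now give (i).

The hypothesis of (ii) says that $\gamma+\rho^2\le1$ and $\rho^4\le1/3$. Put
$\delta=\sqrt{d/n}$. The average of $\|\mu(\sigma)\|^2$ over $\sigma$ is at most
$\delta^2N$. So $\Sigma=\{\sigma:\|\mu(\sigma)\|^2\le2\delta^2N\}$ contains at
least half of all configurations. On $\Sigma$ we have
$\|h\|^2\le(1+\delta)(\|S\sigma\|^2+2\delta N)$. Therefore
\[
\Phi(\alpha)=\Phi\Bigl(\frac{\alpha}{1+\delta}\Bigr)+o(N)
\ge\E\ln\Xi(S,0,\Sigma)-o(N)=\E\ln\tXi(X,0,\Sigma)-o(N),
\]
by Lemma~\ref{univ}(b) and (a). Lemma~\ref{second} completes (ii).

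For (iii), first let $\tau<\tau_0$, so that $\gamma+\rho^2>1$. Split the sum
$\tXi(X,\mu)$ according to whether $U(\mu(\sigma))\le\varepsilon^2N$ or not. By
(\ref{mink}) with $\delta=\varepsilon$, the first part is at most
$e^{\alpha\varepsilon N/2}\,\tXi(X,0)$, evaluated at $(1-\varepsilon)\alpha$ in
place of $\alpha$. Fix $\varepsilon$ small. By Lemmas \ref{univ}(b,c) and
\ref{sphere}, this part is at most $e^{N(\phi_1-\Delta/2)}$ with probability
tending to one. By Lemma~\ref{first}, the second part has mean at most
$e^{N(\phi_1-c\varepsilon^2)+o(N)}$. So
$\ln\tXi(X,\mu)\le N(\phi_1-c')$ with probability tending to one. By
Lemma~\ref{univ}(c) its mean is at most $N(\phi_1-c')+o(N)$, and (\ref{up})
applies.

Now let $\tau<\tau_1=\sqrt p/9$. Entropy is non-negative, so $\tau\phi$ is
non-decreasing in $\tau$. For $\alpha\ge9$, however,
\[
\frac{d(\tau\phi_0)}{d\tau}=\ln2-\tfrac12\ln(1+\alpha)+\tfrac\rho2-\tfrac\gamma4
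\le\ln2-\tfrac12\ln10+0.45<0 .
\]
By (i), $\tau\limsup\phi(\tau)\le\tau_1\phi_0(\tau_1)<\tau\phi_0(\tau)$. \qed
\end{proof}

The function $\phi_0$ is analytic in $\tau$. As in \cite{clms}, the transition is
the end of this paramagnetic branch. That is, $T_{SG}=\tau_c\sqrt k$, where
$\tau_c$ is the infimum of those $\tau'$ for which $\phi=\phi_0+o(1)$ at all
$\tau>\tau'$. The two terms in (ii) are equal at
\[
p_*=\bigl[1+(3^{1/4}-1)^2(1-3^{-1/2})\bigr]^{-1}=0.959\ldots,
\]
and $\tau_0$ is the larger one for $p<p_*$. With (\ref{clust}) we obtain the main
result.

\begin{corollary}
For $0<p\le p_*$ we have $T_{SG}=\tau_0(p)\sqrt k$. In particular
$T_{SG}/\sqrt k$ is a strictly decreasing function of $C\sqrt k\sim p^{3/2}$.
For $p>p_*$,
$\max\{\tau_0(p),\sqrt p/9\}\le\tau_c\le(3^{1/4}-1)\sqrt p$.
\end{corollary}

By (\ref{bethe}) and (\ref{clust}), the Bethe value is $\tau_c=1$ for every $p$.
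In contrast, $\tau_0(1/2)\approx0.80$ and $\tau_0(p_*)\approx0.31$. For small
$p$ we have $\tau_0=1-p^{3/2}+O(p^2)$, that is, $T_{SG}\approx\sqrt k-Ck$. Some
restriction on $p$ is necessary, because $\tau_0<\sqrt p/9$ for $p>0.998$. The
proofs also hold with a single cell, $w_{ij}=1/N$. So the same formula applies to
the clustered Erd\H os--R\'enyi networks of \cite{amk1} at large degree.

To see that spins freeze at this transition, consider the Edwards--Anderson
parameter on the links of the original network,
\[
Q=\frac{2}{Nk}\,\E\sum_{\rm links}\langle\sigma_i\sigma_j\rangle^2 .
\]
A single coupling is only $\beta=O(k^{-1/2})$, so a non-vanishing $Q$ is a
collective effect. We cross the transition along a curve of fixed $\alpha$, on
which $p=\alpha^2/(\alpha^2+\gamma)$ and $\tau=(\alpha^2+\gamma)^{-1/2}$.

\begin{theorem}
Fix $\alpha$ with $\rho^4\le1/3$, and put $\gamma_c=1-\rho^2$. If
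$0<\gamma_1<\gamma_c<\gamma_2$, then
\[
\int_{\gamma_1}^{\gamma_c}Q\,d\gamma=o(1),\qquad
\liminf\int_{\gamma_c}^{\gamma_2}Q\,d\gamma>0 .
\]
\end{theorem}

\begin{proof}
In expectation, all but $O(Nd^4/n)$ wedges have ends joined by no other base path
of length at most two. For such a wedge, let $t=\langle\sigma_i\sigma_j\rangle$
be the correlation of its ends when it is left open. Closing it adds
$-\beta t+\frac12\beta^2(1-t^2)+O(\beta^3)$ to $\ln Z$. It changes the
correlation to $t-\beta(1-t^2)+O(\beta^2)$. Summing over wedges gives
\[
(\beta\partial_\beta-p\partial_p)\,\E\ln Z
=\frac{p\beta^2}{2}\,\E\sum_{\rm wedges}(1-t^2)
-\frac{\beta\sqrt d}{2}\,\E\langle\sigma\cdot h\rangle+o(N).
\]
The first term is $N(1-Q)/(4\tau^2)+o(N)$.

For the second, note that (\ref{dec}) holds in the original network up to the
merged links. We have $\langle H\rangle\le0$, and $\E\max_\sigma|V_0|=O(N)$ by
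Hoeffding's inequality and a union bound. Hence
$\E\langle\|h\|^2\rangle=O(N)$, and the second term is $O(N/\sqrt d)$.

The operator $\beta\partial_\beta-p\partial_p$ maps $\alpha$ to $0$ and $\gamma$
to $\tau^{-2}$. So along the curve $\partial_\gamma\phi=(1-Q)/4+o(1)$, locally
uniformly in $\gamma$. Since $\partial_\gamma\phi_0=1/4$, we get
$\partial_\gamma(\phi_0-\phi)=Q/4+o(1)$. Integrate and apply
Theorem~\ref{thm}. \qed
\end{proof}

We finally treat the undiluted construction of \cite{mk}. Let $n=d$ and
$p=\lambda/d$ with $\lambda\ge0$ fixed, so that closure multiplies the degree by
a constant factor. Two unit balls at distance $s\le2$ share the fraction
$v(s)=(1+s/4)(1-s/2)^2$ of their volume. The limiting probability of a link at
displacement $rx$ is therefore
\[
f(x)=\begin{cases}1,&|x|\le1,\\ 1-e^{-\lambda v(|x|)},&1<|x|<2,\\
0,&|x|\ge2.\end{cases}
\]
Now put $k=\frac{3d}{4\pi}\int f$, which is the asymptotic mean degree. Let
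$\kappa(\lambda)=-\min_q\hat f(q)/\hat f(0)$, where $\hat f$ is the Fourier
transform.

\begin{theorem}\label{dense}
Let $T=\theta k$. Then $\phi=\ln2+o(1)$ if $\theta\ge\kappa(\lambda)$, and
$\liminf\phi>\ln2$ if $\theta<\kappa(\lambda)$. For all $\lambda>0$,
$0<\kappa(\lambda)<\kappa(0)=0.086\ldots$
\end{theorem}

\begin{proof}
We follow the classical argument for Kac potentials \cite{gp}. Given the
positions $x_i$, pairs are linked independently. By the law of large numbers,
their probabilities differ from $f((x_i-x_j)/r)$ by a total of $o(Nk)$. By
Bernstein's inequality and a union bound, $H$ is within $o(Nk)$ of
$\sum_{i<j}f((x_i-x_j)/r)\sigma_i\sigma_j$, uniformly in $\sigma$.

Use cells of side $\eta r$ with $\eta$ small and fixed. Let $M(x)$ be the
magnetization of the cell containing $x$. There are $e^{o(N)}$ such profiles.
Each is realized by $\exp(N\ln2-N\int I(M)+o(N))$ configurations, and each has
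$\beta H=\frac{N}{2\theta}\int M(f_r*M)+O(\eta N)+o(N)$. Here $f_r$ is
$f(\cdot/r)$ normalized to integral one. Averaging a measurable profile over
cells changes the quadratic term by $O(\eta)$ and does not increase $\int I(M)$.
Letting $\eta\to0$ gives
\[
\phi=\ln2+\sup_{M:[0,1]^3\to[-1,1]}
\Bigl\{-\frac1{2\theta}\int M(f_r*M)-\int I(M)\Bigr\}+o(1).
\]
If $\theta\ge\kappa$, the supremum is zero by Plancherel's identity and
$I(M)\ge M^2/2$. If $\theta<\kappa$, take $M=\varepsilon\cos(q\cdot x/r)$ with a
minimizing $q$. As $r\to0$ this gives
$\frac14\varepsilon^2(\kappa/\theta-1)-O(\varepsilon^4)$, which is positive for
small $\varepsilon$.

The function $f$ is radially non-increasing, so it is a mixture of indicators of
balls. Hence $\hat f(q)/\hat f(0)$ is an average of $\chi(s|q|)$ over radii $s$,
where $\chi(t)=3(\sin t-t\cos t)/t^3$. The minimum $-0.086\ldots$ of $\chi$ is
attained only at $t\approx5.76$. For $\lambda>0$ the radius is not constant, and
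$\hat f$ vanishes at infinity, so $\kappa(\lambda)<\kappa(0)$. Finally, a bounded
integrable function with $\hat f\ge0$ has integrable transform, and so agrees
almost everywhere with a continuous function. Since $f$ jumps at $|x|=1$, we have
$\kappa(\lambda)>0$. \qed
\end{proof}

\section{Discussion}

The decrease of $T_{SG}$ with clustering, observed in \cite{mk}, is a theorem for
diluted spatial networks of large degree. Its size is given by (\ref{main}), and
it does not need the small-world property. A clustering coefficient as small as
$k^{-1/2}$ already changes the Bethe value by a constant factor.

The mechanism can be read from (\ref{dec}). In our variables the Bethe condition
is $\gamma+\alpha^2=1$, whereas the true one is
$\gamma+\alpha^2/(1+\alpha)^2=1$. The part $\gamma$ comes from the random choice
of wedges and acts as independent disorder. The part $\alpha^2$ comes from the
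mean repulsion among the neighbours of each node. This repulsion keeps their
total spin small, and so screens the very fields that cause freezing. It is a
different effect from the fall of the transition temperature in rewired square
lattices \cite{her}, where the added links spoil an existing N\'eel order.

Theorem~\ref{dense} shows that some dilution is needed. Without it, and at large
degree, the paramagnet ends at $\kappa k\gg\sqrt k$. The gain in $\phi$ there
requires a magnetization that varies on the scale $r$, so this first transition
is magnetic rather than glassy. At equal mean degree, closure lowers it as well.

Several questions remain. The theorems are asymptotic in the degree and give no
values for $k=4$ or $9$. They do not establish long-range order at finite degree.
The exponent in $n\ge d^6$ is a convenience of the proof. For $p>p_*$ we have
only bounds. At $p=1$ the effective couplings are a finite-range version of those
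in \cite{dr,cdl}, where replica calculations predict a discontinuous glass
transition.

For problems with conflicting constraints, the result shows that their number
alone does not fix the noise level at which a system freezes. With the same
number of constraints, grouping them around common neighbours keeps the system
paramagnetic down to a lower temperature, by a factor that can exceed three.

\begin{thebibliography}{99}
\bibitem{dgm} Dorogovtsev, S.N., Goltsev, A.V., Mendes, J.F.F.: Critical
phenomena in complex networks. Rev. Mod. Phys. 80, 1275 (2008)
\bibitem{mk} Ma\'nka-Kraso\'n, A., Ku{\l}akowski, K.: Frustration and
collectivity in spatial networks. arXiv:0904.4002
\bibitem{hk} Holme, P., Kim, B.J.: Growing scale-free networks with tunable
clustering. Phys. Rev. E 65, 026107 (2002)
\bibitem{amk1} Ma\'nka, A., Malarz, K., Ku{\l}akowski, K.: Clusterization,
frustration and collectivity in random networks. arXiv:physics/0701177
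\bibitem{amk2} Ma\'nka-Kraso\'n, A., Ku{\l}akowski, K.: Magnetism of frustrated
regular networks. arXiv:0812.1128
\bibitem{ccbt} Cirigliano, L., Castellano, C., Baxter, G.J., Tim\'ar, G.:
Strongly clustered random graphs via triadic closure: An exactly solvable model.
arXiv:2311.05312
\bibitem{yoon} Yoon, S., Goltsev, A.V., Dorogovtsev, S.N., Mendes, J.F.F.:
Belief-propagation algorithm and the Ising model on networks with arbitrary
distributions of motifs. arXiv:1106.4925
\bibitem{clms} Coja-Oghlan, A., Loick, P., Mezei, B.F., Sorkin, G.B.: The Ising
antiferromagnet and max cut on random regular graphs. arXiv:2009.10483
\bibitem{dms} Dembo, A., Montanari, A., Sen, S.: Extremal cuts of sparse random
graphs. Ann. Probab. 45, 1190 (2017)
\bibitem{ft} Franz, S., Toninelli, F.L.: Finite-range spin glasses in the Kac
limit: free energy and local observables. arXiv:cond-mat/0404132
\bibitem{mpr} Marinari, E., Parisi, G., Ritort, F.: Replica field theory for
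deterministic models II. J. Phys. A 27, 7647 (1994)
\bibitem{nok} Nokura, K.: Spin glass states of the anti-Hopfield model.
J. Phys. A 31, 7447 (1998)
\bibitem{dr} Dean, D.S., Ritort, F.: The nearest and next nearest neighbor
Sherrington--Kirkpatrick model. arXiv:cond-mat/0112316
\bibitem{cdl} Cherrier, R., Dean, D.S., Lef\`evre, A.: The role of the
interaction matrix in mean-field spin glass models. arXiv:cond-mat/0211695
\bibitem{bs} Bhattacharya, B.B., Sen, S.: High temperature asymptotics of
orthogonal mean-field spin glasses. arXiv:1507.05067
\bibitem{oa} OpenAI: All-temperature pressure for orthogonally invariant Ising
spin glasses. Preprint, github.com/openai/math (2026)
\bibitem{mr} Montanari, A., Ren, M.: Free energy of Ising models under a spectral
condition. arXiv:2608.06500
\bibitem{cha} Chatterjee, S.: A generalization of the Lindeberg principle.
Ann. Probab. 34, 2061 (2006)
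\bibitem{tal} Talagrand, M.: Spin Glasses: A Challenge for Mathematicians.
Springer (2003)
\bibitem{fin} Finner, H.: A generalization of H\"older's inequality and some
probability inequalities. Ann. Probab. 20, 1893 (1992)
\bibitem{com} Comets, F.: A spherical bound for the Sherrington--Kirkpatrick
model. Ast\'erisque 236, 103 (1996)
\bibitem{bbh} Bandeira, A.S., Boedihardjo, M.T., van Handel, R.: Matrix
concentration inequalities and free probability. Invent. Math. 234, 419 (2023);
arXiv:2108.06312
\bibitem{ns} Nica, A., Speicher, R.: Lectures on the Combinatorics of Free
Probability. Cambridge University Press (2006)
\bibitem{gp} Gates, D.J., Penrose, O.: The van der Waals limit for classical
systems I, III. Commun. Math. Phys. 15, 255 (1969); 17, 194 (1970)
\bibitem{her} Herrero, C.P.: Antiferromagnetic Ising model in small-world
networks. arXiv:0804.1694
\end{thebibliography}

\end{document}
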